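\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{{\rm opt}}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\tsp}{\mathcal{A}}

\title{A Simple Greedy Approximation for CVRP with Unsplittable Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the approximation guarantees of Friggstad, Mousavi, Rahgoshay, and Salavatipour (2021) for the unsplittable Capacitated Vehicle Routing Problem (CVRP). This problem asks for the cheapest way to serve clients in a metric space by capacity-bounded tours from a depot, with no client's demand divided between tours. Given an $\alpha$-approximation for the Traveling Salesman Problem, they obtained the ratio $\alpha+1.75$ using minimum-cost perfect matching, and the ratio $\alpha+\ln 2+\frac{1}{1-\delta}$ by rounding a linear program of size $n^{O(1/\delta)}$. We show that one greedy pass over single clients and pairs of clients, followed by tour splitting, has ratio $\alpha+\frac53$, which is below both. The algorithm is deterministic and takes $O(n^2\log n)$ time apart from computing one TSP tour. Its analysis is self-contained and reduces to one inequality for each optimal tour.
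\end{abstract}

\section{Introduction}

The Capacitated Vehicle Routing Problem (CVRP) goes back to Dantzig and Ramser \cite{DR}. A vehicle of limited capacity delivers goods from a depot to $n$ clients in a metric space, returning to reload when necessary, and we want to minimize the distance it travels. We consider the \emph{unsplittable} version, in which each client receives its whole order in one delivery. It includes both the Traveling Salesman Problem (TSP) and bin packing.

Let $\alpha$ be the ratio of any polynomial-time approximation algorithm for metric TSP. Cutting a TSP tour into pieces that fit in the vehicle gives an $(\alpha+2)$-approximation \cite{HK,AG}, and Blauth, Traub, and Vygen \cite{BTV} lowered this by a small constant. The first large improvement is due to Friggstad, Mousavi, Rahgoshay, and Salavatipour \cite{FMRS}, whose ratio approaches $\alpha+1+\ln 2\approx\alpha+1.693$. We derive their results from a stronger statement that is easier to prove.

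\begin{theorem}\label{thm:main}
Unsplittable CVRP has a deterministic $(\alpha+\frac53)$-approximation that makes one call to the TSP algorithm and uses $O(n^2\log n)$ further arithmetic operations and comparisons.
\end{theorem}

Outside the TSP call, the most expensive step is sorting the pairs of clients. The running time does not depend on any accuracy parameter, and $\frac53<1+\ln 2<1.75$. So the following is immediate.

\begin{corollary}[Theorems 1 and 2 of \cite{FMRS}]\label{cor:fmrs}
Unsplittable CVRP has a combinatorial $(\alpha+1.75)$-approximation and, for every $\delta\in(0,1)$, an $(\alpha+\ln 2+\frac1{1-\delta})$-approximation running in time $n^{O(1/\delta)}$.
\end{corollary}

Friggstad et al.\ also invoke \cite{BTV} to subtract a small unspecified constant $\varepsilon'$ from both ratios. Theorem~\ref{thm:main} covers this as well, with $\varepsilon'=\ln 2-\frac23>0.026$.

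\subsection{Related Work}

Both algorithms in \cite{FMRS} finish by splitting a TSP tour, and both bound the cost of this step with the \emph{$\delta$-tank lemma}. The first compares two solutions, one of which pairs up the large clients by a minimum-cost perfect matching. The second lists all feasible tours on clients that need more than a $\delta$ fraction of the capacity, solves a configuration LP, and samples tours from its solution. It is derandomized by conditional expectations. We keep one case of the $\delta$-tank lemma, which we prove in full, and replace all the other steps by the greedy pass.

Ratios better than that of Theorem~\ref{thm:main} are known. Each implies the guarantees of Corollary~\ref{cor:fmrs}, but through heavier tools. Zhao and Xiao \cite{ZX1} combine the matching and LP algorithms to reach $\alpha+1.6759$, and then about $\alpha+1.647$ by solving large factor-revealing LPs. As reported in \cite{Wang}, Ebert and Weismantel \cite{EW} reach $\alpha+1.659$ by combining their Average Greedy algorithm with matching and tour splitting. In a second paper, Zhao and Xiao \cite{ZX2} build the TSP tour by weighted matroid parity and apply the LP algorithm of \cite{FMRS}, obtaining $2+\ln2+\varepsilon$. Wang \cite{Wang} obtains $5/2$ from that tour, the $\delta$-tank lemma, quota trees, and two local search procedures.

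Our bookkeeping is the one used by Wang: the splitting cost is read as a \emph{price} for each client, and disjoint tours are chosen for the amount they \emph{save} against these prices. Scanning pairs in order of saving recalls the heuristic of Clarke and Wright \cite{CW}, and Lemma~\ref{lem:greedy} is the standard argument that a greedy matching has half the maximum weight (see \cite{Avis}). Our contribution is the observation in Lemma~\ref{lem:tour}. When the size threshold is a quarter of the capacity, tours with at most two clients are enough, and only half of their saving is needed.

\medskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:prelim} defines prices and proves the splitting lemma. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:main}. It ends with two extensions on which the theorem does not depend.

\section{Preliminaries}\label{sec:prelim}

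The constants are simplest if demands are measured in quarters of a vehicle load, so we take the capacity to be $4$.

\begin{definition}[Unsplittable CVRP]
The input is a set $V$ of $n$ clients, a depot $r\notin V$, a metric $c$ on $V\cup\{r\}$, and demands $d_v\in(0,4]$. A \emph{tour} $T$ is a cycle through $r$, possibly with just one client, and $c(T)$ is its length. It is \emph{feasible} if the demands of its clients sum to at most $4$. We seek feasible tours of minimum total length whose client sets partition $V$.
\end{definition}

Let $\OPT$ be an optimal solution and $\opt$ its cost. By the triangle inequality, \emph{shortcutting} a closed walk past some of its stops does not make it longer. In particular, $2c(r,v)\le c(T)$ whenever $v$ lies on the tour $T$. Also, for any $U\subseteq V$, concatenating the tours of $\OPT$ and shortcutting gives a TSP tour on $U\cup\{r\}$ of cost at most $\opt$.

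For numbers $x_v$ indexed by clients, $x(S)$ denotes their sum over the clients of a set or tour $S$.

\begin{definition}[Prices]
A client $v$ is \emph{small} if $d_v\le 1$ and \emph{big} if $d_v>1$. Its \emph{price} is
\[
p_v:=\frac{d_v+\max\{0,\,d_v-1\}}{3}\cdot 2c(r,v).
\]
\end{definition}

The prices pay for splitting a TSP tour. The next lemma is the $\delta$-tank lemma of \cite{FMRS} for $\delta=\frac14$. We use their construction, which refines that of \cite{HK,AG}. Counting the reloads before and after a delivery separately lets us treat all clients alike.

\begin{lemma}[Splitting lemma]\label{lem:split}
Given $U\subseteq V$ and a TSP tour $\tsp$ on $U\cup\{r\}$, we can deterministically find in $O(n^2)$ time feasible tours that partition $U$ and cost at most $c(\tsp)+p(U)$ in total.
\end{lemma}

\begin{proof}
Give each $v\in U$ an interval $[a_v,b_v)$ of length $d_v$, placing these end to end in the order of $\tsp$. Pick $\theta\in[0,3)$ uniformly and call the points of $\theta+3\mathbb Z$ \emph{marks}. The vehicle follows $\tsp$ and serves the clients in order. It makes a round trip from $v$ to the depot
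\begin{itemize}
\item just before serving $v$, if $[a_v,b_v-1)$ contains a mark (this interval is empty for small $v$), and
\item just after serving $v$, if $[a_v,b_v)$ contains a mark.
\end{itemize}
An interval of length $\ell$ contains a mark with probability at most $\ell/3$. So the round trips from $v$ cost at most $p_v$ in expectation, and some $\theta$ gives a walk of cost at most $c(\tsp)+p(U)$. The walk changes only when a mark passes one of the $O(n)$ points $a_v,\,b_v-1,\,b_v$, so we can try all $O(n)$ possible walks and keep the cheapest.

Cut this walk at its visits to $r$, shortcut each piece to the clients it serves, and discard empty pieces. A piece serving one client is feasible. Otherwise, let $u\neq v$ be its first and last clients. The vehicle does not visit $r$ between serving $u$ and serving $v$. Hence $[a_u,a_v)$ has no mark by the second rule, and $[a_v,b_v-1)$ has none by the first. Thus $b_v-1-a_u\le3$, and the demand $b_v-a_u$ of the piece is at most $4$.
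\end{proof}

\section{A Greedy $(\alpha+\frac53)$-Approximation}\label{sec:alg}

We will see that the prices on an optimal tour add up to at most $\frac53$ of its cost, unless it has exactly one or two big clients. This suggests serving single clients and pairs directly when that is cheaper than paying their prices.

A \emph{candidate} is a set $S$ of one or two clients with $d(S)\le4$. Let $c(S)$ be the cost of the tour on $S\cup\{r\}$. The \emph{saving} of $S$ is
\[
s(S):=p(S)-c(S).
\]

\begin{algorithm}[H]
\caption{$(\alpha+\frac53)$-approximation}\label{alg:greedy}
\begin{algorithmic}[1]
\STATE Scan the candidates of positive saving from largest saving to smallest. Accept each one that is disjoint from all those accepted so far.
\STATE Serve each accepted candidate by its own tour. Let $U$ be the set of remaining clients.
\STATE Find an $\alpha$-approximate TSP tour $\tsp$ on $U\cup\{r\}$ and serve $U$ using Lemma~\ref{lem:split}.
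\end{algorithmic}
\end{algorithm}

The output is feasible. There are $O(n^2)$ candidates, so the running time is as claimed.

\subsection{Analysis}

Give each client $v$ of an accepted candidate $S$ the \emph{rebate} $z_v:=s(S)/2$, and put $z_v:=0$ for $v\in U$. Rebates are nonnegative, and since $|S|\le2$ they sum to at most the total accepted saving. By Lemma~\ref{lem:split}, the cost of the output is at most
\begin{equation}\label{eq:cost}
c(\tsp)+p(U)+\sum_{S\text{ accepted}}c(S)
\;=\;c(\tsp)+p(V)-\sum_{S\text{ accepted}}s(S)
\;\le\;\alpha\cdot\opt+p(V)-z(V).
\end{equation}

\begin{lemma}\label{lem:greedy}
Every candidate $B$ satisfies $z(B)\ge s(B)/2$.
\end{lemma}

\begin{proof}
This is clear if $s(B)\le0$. Otherwise $B$ is accepted or meets a candidate accepted before it. Either way, some client of $B$ lies in an accepted $S$ with $s(S)\ge s(B)$.
\end{proof}

\begin{lemma}\label{lem:tour}
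Every feasible tour $T$ satisfies $p(T)-z(T)\le\frac53\,c(T)$.
\end{lemma}

\begin{proof}
Let $B$ be the set of big clients on $T$ and let $k=|B|$. Since $2c(r,v)\le c(T)$, each small client on $T$ has $p_v\le d_v\cdot c(T)/3$, and each big one has $p_v/2\le(d_v-\frac12)\cdot c(T)/3$. Summing and using $d(T)\le4$ gives
\begin{equation}\label{eq:key}
q\;:=\;p(T\setminus B)+\tfrac12\,p(B)\;\le\;\frac{8-k}{6}\cdot c(T).
\end{equation}
If $k=0$, then $p(T)=q\le\frac43c(T)$. If $k\ge3$, then $p(T)\le2q\le\frac53c(T)$. If $k\in\{1,2\}$, then $B$ is a candidate, and $c(B)\le c(T)$ by shortcutting. So Lemma~\ref{lem:greedy} gives
\[
p(T)-z(T)\;\le\;p(T)-\tfrac12\,s(B)\;=\;q+\tfrac12\,c(B)\;\le\;\left(\tfrac76+\tfrac12\right)c(T)\;=\;\tfrac53\,c(T).\qedhere
\]
\end{proof}

The tours of $\OPT$ partition $V$, so summing Lemma~\ref{lem:tour} over them gives $p(V)-z(V)\le\frac53\cdot\opt$. By \eqref{eq:cost}, the output costs at most $(\alpha+\frac53)\cdot\opt$. This proves Theorem~\ref{thm:main}, and with it Corollary~\ref{cor:fmrs}.

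\subsection{Further Consequences of the Same Argument}

\paragraph{Asymmetric costs.} The proof does not need $c$ to be symmetric. Replace $2c(r,v)$ by $c(r,v)+c(v,r)$, let $c(S)$ refer to the cheapest order of visiting $S$, and let $\alpha$ be a ratio for asymmetric TSP. Every step remains valid.

\paragraph{Larger candidates.} With $O(n^4\log n)$ time in place of $O(n^2\log n)$, the ratio drops to $\alpha+\frac{11}{7}<\alpha+1.572$, for symmetric or asymmetric costs. The threshold and candidate sizes that achieve this also appear in \cite{Wang}.

Scale the capacity to $8$, still calling $v$ big if $d_v>1$. Replace $3$ by $7$ in the prices and in the proof of Lemma~\ref{lem:split}. Allow candidates of up to four clients with total demand at most $8$, each served by its cheapest tour. Scan them in order of $s(S)/|S|$, and use this value as the rebate. Then \eqref{eq:cost} still holds, the proof of Lemma~\ref{lem:greedy} gives $z(B)\ge\max\{0,s(B)\}/|B|$, and \eqref{eq:key} becomes $q\le\frac{16-k}{14}\,c(T)$. As in Lemma~\ref{lem:tour},
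\[
p(T)-z(T)\;\le\;
\begin{cases}
q & \text{if } k=0,\\
q+\frac12\,c(T) & \text{if } k\in\{1,2\},\\
2(1-\frac1k)\,q+\frac1k\,c(T) & \text{if } k\in\{3,4\},\\
2q & \text{if } k\ge5.
\end{cases}
\]
Each of these is at most $\frac{11}{7}\,c(T)$, and summing over $\OPT$ gives the stated ratio.

\begin{thebibliography}{FMRS21}

\bibitem[AG87]{AG}
K.~Altinkemer and B.~Gavish.
Heuristics for unequal weight delivery problems with a fixed error guarantee.
\emph{Operations Research Letters}, 6(4):149--158, 1987.

\bibitem[Avi83]{Avis}
D.~Avis.
A survey of heuristics for the weighted matching problem.
\emph{Networks}, 13(4):475--493, 1983.

\bibitem[BTV23]{BTV}
J.~Blauth, V.~Traub, and J.~Vygen.
Improving the approximation ratio for capacitated vehicle routing.
\emph{Mathematical Programming}, 2023. arXiv:2011.05235.

\bibitem[CW64]{CW}
G.~Clarke and J.~W. Wright.
Scheduling of vehicles from a central depot to a number of delivery points.
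\emph{Operations Research}, 12(4):568--581, 1964.

\bibitem[DR59]{DR}
G.~B. Dantzig and J.~H. Ramser.
The truck dispatching problem.
\emph{Management Science}, 6(1):80--91, 1959.

\bibitem[EW26]{EW}
Ebert and Weismantel.
Preprint on unsplittable CVRP, 2026. Cited here as described in \cite{Wang}.

\bibitem[FMRS21]{FMRS}
Z.~Friggstad, R.~Mousavi, M.~Rahgoshay, and M.~R. Salavatipour.
Improved approximations for CVRP with unsplittable demands.
arXiv:2111.08138, 2021. Journal version in \emph{Mathematics of Operations Research}, doi:10.1287/moor.2022.0097.

\bibitem[HR85]{HK}
M.~Haimovich and A.~H.~G. Rinnooy Kan.
Bounds and heuristics for capacitated routing problems.
\emph{Mathematics of Operations Research}, 10(4):527--542, 1985.

\bibitem[Wan26]{Wang}
Z.~Wang.
Improved approximation for unsplittable capacitated vehicle routing using quota trees.
arXiv:2610.28501, 2026.

\bibitem[ZX26a]{ZX1}
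J.~Zhao and M.~Xiao.
Approximating unsplittable capacitated vehicle routing: Analysis via factor-revealing LPs.
arXiv:2601.21660, 2026.

\bibitem[ZX26b]{ZX2}
J.~Zhao and M.~Xiao.
Tight approximations for fixed-order vehicle routing with stochastic demands.
arXiv:2610.16802, 2026.

\end{thebibliography}

\end{document}
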